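\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fermionic hypercontractivity and parity]
{Optimal hypercontractivity for fermionic observables and the sharp Hausdorff--Young inequality in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mehler operator $z^N$ of a Grassmann algebra is studied in the Clifford $L^p$ norms. Carlen and Lieb proved that $t^N$ is a contraction from $L^p$ to $L^q$ exactly when $t^2\le (p-1)/(q-1)$, as for commuting variables. It is shown here that on even elements, which include all physical observables, the exact condition is $t^4\le (p-1)/(q-1)$, provided $1<p\le 3/2$ and $3\le q<\infty$. The hypercontractivity time is thus halved, which does not happen for commuting variables. As a consequence, Beckner's inequality holds in its Gaussian form in every superspace for $p\le 3/2$, and the contractivity region of the oscillator semigroup on even superfunctions is determined in the same range of exponents. Next, Gaussians are shown to be extremal for the trace of a product of three elements. This gives the norm of the Mehler operator beyond the threshold for integer $q$. It also gives Yang's conjectured bound for exterior products, in all degrees and dimensions, up to a fourth root of the degree.
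\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coulembier, De Bie and Sommen \cite{CDS} obtained Mehler formulae for Grassmann algebras and for full superspaces, and proposed a study of the holomorphic semigroup of which these formulae give the kernel. We consider the $L^p\to L^q$ theory of this semigroup.

We begin with $\mR^m$ and its Gaussian measure. Let $N$ multiply a Hermite polynomial by its degree, and call $z^N$ the Mehler operator. Nelson \cite{Ne} proved that $t^N$, $0\le t\le1$, is a contraction from $L^p$ to $L^q$ if and only if $t^2\le(p-1)/(q-1)$. For complex $z$ and $p\le2\le q$ the condition, due to Weissler \cite{We}, is
\begin{equation}\label{W}
(q-1)(\re zw)^2+(\im zw)^2\le(p-1)(\re w)^2+(\im w)^2\quad\text{for all }w\in\mC .
\end{equation}
The case $q=p'$, $z=i\sqrt{p-1}$ is Beckner's form of the sharp Hausdorff--Young inequality \cite{Be}.

For anticommuting variables, the $L^p$ norms come from Segal's identification of the Grassmann algebra with a Clifford algebra \cite{Se}. Carlen and Lieb \cite{CL}, settling a conjecture of Gross \cite{Gr}, showed that Nelson's condition is again necessary and sufficient. In this sense fermions and bosons behave alike.

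However, necessity is proved with the element $1+\varepsilon\gamma_1$, which is neither even nor odd. The observables, hamiltonians and density matrices of a fermionic system are all even. For commuting variables, evenness does not move the threshold, as $\cosh\lambda x$ with $\lambda\to\infty$ shows. But that example puts many particles in one mode, which fermions cannot do. This leads to three questions.
\begin{itemize}
\item \textbf{Q1:} What is the hypercontractivity threshold for even fermionic functions?
\item \textbf{Q2:} Beyond the threshold, is the norm attained at Gaussians, as in Lieb's theorem \cite{Li} for Gaussian kernels on $\mR^m$?
\item \textbf{Q3:} Does the sharp Hausdorff--Young inequality extend to superspace?
\end{itemize}

Our main result, theorem \ref{main}, concerns \textbf{Q1}. For every real $q\ge3$ and every $f$ which is even or odd,
\begin{equation}\label{intro}
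\|(q-1)^{-N/4}f\|_q\le\|f\|_2 ,
\end{equation}
and this is optimal. The theorem of Carlen and Lieb has $N/2$ in place of $N/4$. The gain is exactly what \textbf{Q3} requires: by theorem \ref{super}, condition \eqref{W} remains sufficient for even or odd functions on every superspace when $p\le3/2$ and $q\ge3$. Theorem \ref{tri} is a bound for the trace of a triple product, and it answers \textbf{Q2} for integer $q$. We do not prove \eqref{intro} for $2<q<3$. There we get a logarithmic Sobolev constant below $1.04$, where the bound of \cite{CL} is $2$ and no constant below $1$ is possible.

A halving of the degree has been seen before in other fermionic estimates. Yang \cite{Y1,Y2} and Bell \cite{Bell} found that the $k$-particle density matrix of $L$ fermions has eigenvalues at most $C_kL^{\lfloor k/2\rfloor}$; see \cite{Ch} for a related Hilbert--Schmidt bound. Yang conjectured that paired states give the best constant (see also \cite{IKKS,Re}). Corollary \ref{wedge} proves this up to a small power of $k$, uniformly in all parameters. For operator norms of fermionic hamiltonians of fixed degree see \cite{HO,ACKK}. Sharp Hausdorff--Young inequalities with a noncommutative target were recently obtained by Qiu and Xiong \cite{QX} and by Wu and Yang \cite{WY}. In those results the function being transformed lies in a commutative $L^p$ space, while here both sides are noncommutative.

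Instead of inducting on the number $n$ of generators, we let $n\to\infty$. By taking tensor powers, it is enough to show that the norm is $e^{o(n)}$. We perturb a maximizer $g$ in the directions $\partial_j\partial_kg$ and add the second variations, a device modelled on the work of Frank and Lieb \cite{FL}. The Pauli principle makes these directions almost orthogonal to $g$. To evaluate the sum, we show that the image of any positive even element under the Mehler operator asymptotically obeys a Wick formula. This uses a fermionic analogue of Hamilton's matrix Harnack inequality \cite{Ha}, together with the maximum principle for out-of-time-order correlations of Maldacena, Shenker and Stanford \cite{MSS}.

Section \ref{prelim} contains the basic notions and section \ref{secWick} the Wick formula. Sections \ref{secmain}, \ref{secGauss} and \ref{secsuper} treat \textbf{Q1}, \textbf{Q2} and \textbf{Q3}. Section \ref{concl} compares the results with the known cases. An elementary inequality is proved in the appendix.

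\section{Harmonic analysis in Grassmann algebras}\label{prelim}

\subsection{The Clifford picture}

Let $\cC_n$ be the complex $*$-algebra with self-adjoint generators $\gamma_1,\dots,\gamma_n$ satisfying $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. The ordered monomials $\gamma_A$, $A\subset\{1,\dots,n\}$, form a basis. The coefficient of $1$ is a trace $\tau$, and we put
\[
\langle f,h\rangle=\tau(h^*f),\qquad\|f\|_p=\tau(|f|^p)^{1/p},\qquad N\gamma_A=|A|\gamma_A .
\]
The monomials are orthonormal. An element has \emph{definite parity} if it is even or odd.

Let $\partial_j\gamma_A=\gamma_j\gamma_A$ if $j\in A$, and $\partial_j\gamma_A=0$ otherwise. The operators $\partial_j,\partial_j^*$ satisfy the canonical anticommutation relations, and
\begin{equation}\label{LR}
\gamma_jX=(\partial_j^*+\partial_j)X,\qquad X\gamma_j=\pm(\partial_j^*-\partial_j)X,
\end{equation}
with the plus sign for even $X$ and the minus sign for odd $X$. We write $X_{jk}=\partial_j\partial_kX$. For even $X$ and $Y$,
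\begin{gather}
4X_{jk}=\gamma_j\gamma_kX-\gamma_jX\gamma_k+\gamma_kX\gamma_j-X\gamma_k\gamma_j,\label{dd}\\
\sum_{j,k}\langle X_{jk},Y_{jk}\rangle=\langle N(N-1)X,Y\rangle .\label{NN}
\end{gather}

The link with \cite{CDS}, where the number of anticommuting variables is written $2n$, is as follows. Let $b_j^\pm$ be the creation and annihilation operators of the fermionic oscillator and put $\gamma_j=b_j^++b_j^-$. Applying $f\in\cC_n$ to the normalized ground state, a multiple of $\exp(-\theta^2/2)$, identifies $L^2(\cC_n)$ with the Grassmann algebra and its Berezin inner product. The $\gamma_A$ become the cartesian Hermite functions, and $e^{i\alpha N}$ becomes the fractional Fourier transform.

\subsection{Three basic lemmas}

The first lemma is the source of all tensor power arguments.

\begin{lemma}\label{tensor}
If $f$ and $f'$ have definite parity and involve disjoint sets of generators, then $z^N(ff')=(z^Nf)(z^Nf')$ and $\|ff'\|_p=\|f\|_p\|f'\|_p$.
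\end{lemma}

\begin{proof}
The first claim is clear. Since $f^*f$ is even, it commutes with $f'$ and $f'^*$. So $|ff'|^p=|f|^p|f'|^p$, and $\tau$ is multiplicative on such products.
\end{proof}

The second is the form of the Pauli principle that we need.

\begin{lemma}\label{pauli}
If $\|f\|_2=1$, then $\sum_{j,k}|\langle f_{jk},f\rangle|^2\le n$.
\end{lemma}

\begin{proof}
The operator $\sum_jc_j\partial_j$ has norm $(\sum|c_j|^2)^{1/2}$. So $\sum_j|\langle\partial_jh,f\rangle|^2\le\|h\|_2^2$ for every $h$. Take $h=\partial_kf$ and sum over $k$.
\end{proof}

The third is standard, compare \cite{CL}.

\begin{lemma}\label{pos}
Let $0<r<1$. The map $r^N$ is completely positive, and $r^NG$ is invertible if $G\ge0$ is even and non-zero. The maximum of $\langle r^NG,G\rangle$ over even $G$ with $\|G\|_p=1$ is attained at some $G\ge0$.
\end{lemma}

\begin{proof}
The map $r^N$ is the $*$-homomorphism $\gamma_j\mapsto r\gamma_j+\sqrt{1-r^2}\,\gamma_{n+j}$ into $\cC_{2n}$, followed by the conditional expectation onto $\cC_n$. On even elements,
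\[
r^NG=\sum_A\Big(\frac{1-r}2\Big)^{|A|}\Big(\frac{1+r}2\Big)^{n-|A|}\gamma_AG\gamma_A^* .
\]
Comparison with $r=0$ gives $r^NG\ge(1-r)^n\tau(G)$ for $G\ge0$. For unitary $u$, the singular value decomposition and the Cauchy--Schwarz inequality give
\[
|\tau(G^*uGu^*)|\le\tfrac12\tau(|G|u|G|u^*)+\tfrac12\tau(|G^*|u|G^*|u^*).
\]
So $G$ can be replaced by $|G|$ or by $|G^*|$.
\end{proof}

\section{A Wick formula for the Mehler operator}\label{secWick}

In this section $0<r<1$ and $q>2$ are fixed. For every $n$ we are given
\begin{equation}\label{hyp}
g=g_n=r^NF_n,\qquad F_n\in\cC_n\text{ even},\quad F_n\ge0,\quad\tau(g^q)=1 .
\end{equation}
The indices $j,k$ are independent and uniformly distributed in $\{1,\dots,n\}$, and $\mE$ is the average over both. We write $X(z)=g^zXg^{-z}$.

\subsection{A matrix Harnack inequality}

\begin{lemma}\label{harnack}
Put $c=2(1+r^2)/(1-r^2)$. The $n\times n$ matrix over $\cC_n$ with entries
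\[
D(j,k)=c\,\delta_{jk}\,g-\gamma_kg\gamma_j-g\gamma_jg^{-1}\gamma_kg
\]
is positive semidefinite.
\end{lemma}

\begin{proof}
Let $\alpha=(r^{-1}+r)/2$ and $\beta=(r^{-1}-r)/2$. We have $r^N\partial_j^*=r\partial_j^*r^N$ and $r^N\partial_j=r^{-1}\partial_jr^N$. So \eqref{LR} gives
\begin{align*}
C_k:=r^N(F_n\gamma_k)&=\alpha g\gamma_k-\beta\gamma_kg,\\
r^N(\gamma_jF_n\gamma_k)&=\alpha\gamma_jC_k+\beta C_k\gamma_j .
\end{align*}
With $\gamma_0=1$, the matrix $[r^N(\gamma_jF_n\gamma_k)]_{j,k=0}^n$ is positive by lemma \ref{pos}. The Schur complement of its corner $g$ has entries
\[
\alpha\gamma_jC_k+\beta C_k\gamma_j-C_j^*g^{-1}C_k
=\beta\big(C_k\gamma_j+g\gamma_jg^{-1}C_k\big)=\beta^2D(j,k).\qedhere
\]
\end{proof}

The diagonal entries give $\gamma_jg\gamma_j\le cg$, that is, $\|\gamma_j(\pm1/2)\|_\infty\le\sqrt c$. By the three lines theorem,
\begin{equation}\label{bdd}
\|\gamma_j(z)\|_\infty\le\sqrt c\qquad\text{for }|\re z|\le1/2 .
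\end{equation}
For an arrangement $(l_1,l_2,l_3,l_4)$ of the symbols $j,j,k,k$, consider
\begin{equation}\label{corr}
\mE\,\tau(\gamma_{l_1}g^{z_1}\gamma_{l_2}g^{z_2}\gamma_{l_3}g^{z_3}\gamma_{l_4}g^{z_4}),\qquad z_1+z_2+z_3+z_4=q .
\end{equation}
By H\"older's inequality this is bounded by $1$ when all $\re z_m\ge0$. Replacing the $\gamma_{l_m}$ by $\gamma_{l_m}(w_m)$ changes $z_m$ by $w_{m+1}-w_m$, with cyclic indices. So by \eqref{bdd}, the function \eqref{corr} is bounded by $c^2$ when all $\re z_m\ge-\delta$, for a fixed $\delta>0$.

\subsection{Asymptotic anticommutation}

Let $\cA$ be the $*$-algebra of sequences $X=(X_n)$, where $X_n\in\cC_n$ may depend on $j$ and $k$, such that $\|X_n(z)\|_\infty$ is bounded uniformly in $n,j,k$ and $|\re z|\le1/2$. It contains $\gamma_j(is)$ and $\gamma_k(is)$ for real $s$. For $X\in\cA$, the function
\[
v\mapsto\mE\,\|g^vX_ng^{q/2-v}\|_2^2
\]
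is log-convex and uniformly bounded on $[-1/2,(q+1)/2]$. So if it tends to zero at one interior point as $n\to\infty$, it does so at all of them. In that case we write $X\approx0$.

The choices $v=0$ and $v=q/2$ show that these $X$ form a two-sided ideal. It is stable under $X\mapsto X(is)$ and under averaging over $j$ or $k$. We put $\omega_n(X)=\mE\,\tau(g^qX_n)$, so that $X\approx0$ if and only if $\omega_n(X^*X)\to0$. In particular $X\approx0$ implies $\omega_n(X)\to0$.

\begin{lemma}\label{anti}
For all real $s,t$ one has $\gamma_j(is)\gamma_k(it)+\gamma_k(it)\gamma_j(is)\approx0$.
\end{lemma}

\begin{proof}
We may take $s=0$. Put $A=\mE\,\gamma_jg^{q/2}\gamma_j$, so that $\tau(A^2)\le1$, and
\[
\phi_n(z)=-\mE\,\tau(\gamma_jg^z\gamma_kg^{q/2-z}\gamma_jg^z\gamma_kg^{q/2-z}).
\]
The element $Y=g^{q/4}\gamma_j\gamma_k(it)g^{q/4}$ satisfies
\[
\mE\,\|Y\|_2^2=\tau(A\,A(it))\le\tau(A^2),\qquad\mE\,\langle Y,Y^*\rangle=-\phi_n(it).
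\]
Hence $|\phi_n(it)|\le\tau(A^2)$. Since $\phi_n(q/2-z)=\phi_n(z)$, the harmonic function $u_n=\tau(A^2)-\re\phi_n$ is non-negative on the strip $0\le\re z\le q/2$. Also $\mE\,\|Y+Y^*\|_2^2\le2u_n(it)$.

The matrix with entries $R(j,k)=g^{q/2-1}\gamma_jg\gamma_kg^{q/2-1}$ is positive. By lemma \ref{harnack},
\[
0\le\mE\,\tau\big(D(j,k)R(k,j)\big)=\frac cn\,\mE\,\tau(g^{q-1}\gamma_jg\gamma_j)+\phi_n(1)-\tau(Ag^{-1}Ag).
\]
The first term is at most $c/n$. Expanding in eigenspaces of $g$ and using $x+x^{-1}\ge2$ gives $\tau(Ag^{-1}Ag)\ge\tau(A^2)$. So $u_n(1)\le c/n$.

The $u_n$ are uniformly bounded on a slightly wider strip, and $0<1<q/2$. By the minimum principle, every locally uniform limit of the $u_n$ vanishes. Thus $u_n(it)\to0$.
\end{proof}

\subsection{The Wick formula}

\begin{proposition}\label{wick}
Every sequence of values $n\to\infty$ has a subsequence for which the following holds. There is a positive measure $\Pi$ on $\mR^2$, even in each variable separately, with $\iint e^{q|x|+q|y|}d\Pi\le4$, such that whenever all $\re z_m\ge0$, the expression \eqref{corr} converges to
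\begin{equation}\label{wickf}
\pm\iint e^{(2u-q)x+(2v-q)y}\,d\Pi(x,y).
\end{equation}
Here $u$ is the sum of the exponents between the two factors $\gamma_j$, and $v$ is the sum of those between the two factors $\gamma_k$. The sign is negative exactly when $j$ and $k$ alternate.
\end{proposition}

\begin{proof}
For real $t$ put $O_t=\mE\,\gamma_j\gamma_j(it)$, and note that $O_t^*=O_{-t}(it)$. By lemma \ref{anti} and averaging, $O_t(is)$ commutes modulo $\approx$ with all $\gamma_j(is')$ and $\gamma_k(is')$. Hence it also commutes with all $O_{t'}(is')$.

We first show that $O_t(is)\approx O_t$. The functions $\varphi_n(z)=\omega_n(O_t^*O_t(z))$ are uniformly bounded on the strip $-1/2\le\re z\le q+1/2$, and
\[
\varphi_n(q+is)=\omega_n(O_t(is)O_t^*)=\varphi_n(is)+o(1).
\]
So every limit function is bounded and has period $q$, and is therefore constant. It follows that $\omega_n(|O_t(is)-O_t|^2)=2\varphi_n(0)-2\re\varphi_n(is)\to0$.

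By \eqref{bdd} and Montel's theorem, we can pass to a subsequence along which $\omega_n(O_sO_t)$ converges to a continuous function $\Theta(s,t)$. It is symmetric. For $Z(s,t)=\gamma_j(is)\gamma_k(it)$, the relations just proved give
\[
\omega_n\big(Z(s',t')^*Z(s,t)\big)\to\Theta(s-s',t-t').
\]
So $\Theta$ is positive definite. By Bochner's theorem, $\Theta(s,t)=\iint e^{2i(sx+ty)}d\mu$ for a probability measure $\mu$. We put $\Pi=e^{q(x+y)}\mu$.

For fixed $t$, the functions $\psi_n(z)=\omega_n(O_t\gamma_j\gamma_j(z))$ are uniformly bounded on the same strip, and
\[
\psi_n(is)\to\Theta(s,t),\qquad\psi_n(q+is)=\omega_n(\gamma_j(is)O_t\gamma_j)\to\Theta(-s,t).
\]
Multiply their limit by $\int\chi(x)e^{-2zx}dx$, where $\chi\in C_c^\infty(\mR)$, and integrate over the lines $\re z=0$ and $\re z=q$. Cauchy's theorem and Fourier inversion give
\[
\iint\chi(x)e^{2ity}\,d\mu=\iint\chi(-x)e^{2qx}e^{2ity}\,d\mu .
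\]
So $\Pi$ is even in $x$, and by symmetry in $y$. The moment bound follows, because the negative quadrant contributes at most $1$.

If $z_1,z_2,z_3$ are purely imaginary, then \eqref{corr} equals
\[
\omega_n\big(\gamma_{l_1}\,\gamma_{l_2}(z_1)\,\gamma_{l_3}(z_1+z_2)\,\gamma_{l_4}(z_1+z_2+z_3)\big).
\]
After reordering by lemma \ref{anti}, this tends to $\pm\Theta(u/i,v/i)$, which is \eqref{wickf}. In general, replace $z_m$ by $\zeta\re z_m+i\im z_m$ for $m\le3$, keeping the total equal to $q$. Then \eqref{corr} is uniformly bounded on a neighbourhood of the strip $0\le\re\zeta\le1$. The function \eqref{wickf} is continuous on this strip and holomorphic inside. Every limit of the former agrees with the latter for $\re\zeta=0$, hence also at $\zeta=1$.
\end{proof}

Let $E_s$ be the spectral projections of $g$, and put $a=q-1$ and $G=g^a$. Up to a factor $q$, the Hessian of $\tau(g^q)$ in self-adjoint directions is
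\begin{equation}\label{Q}
Q(h)=\sum_{s,t}\frac{s^a-t^a}{s-t}\,\|E_shE_t\|_2^2 ,
\end{equation}
where the quotient means $as^{a-1}$ if $s=t$.

\begin{corollary}\label{hess}
If $q\ge3$, then
\[
\liminf_{n\to\infty}\ \mE\Big(Q(g_{jk})-\frac1{q-1}\langle G_{jk},g_{jk}\rangle\Big)\ge0 .
\]
\end{corollary}

\begin{proof}
It suffices to work along a subsequence as in proposition \ref{wick}. Let $b>0$ and $\re u,\re v\ge0$, with $1+b+u+v=q$. We claim that
\begin{equation}\label{16}
\mE\,\tau\big((g_{jk})^*g^u(g^b)_{jk}\,g^v\big)\to\iint e^{(u-v)(x+y)}\sinh x\sinh bx\,\sinh y\sinh by\;d\Pi .
\end{equation}
Expand both derivatives by \eqref{dd}. A term of \eqref{dd} has a factor $-1$ for each generator to the right of $X$, and a further $-1$ if $\gamma_k$ precedes $\gamma_j$. In each of the sixteen products, the signs of the second kind cancel the sign in \eqref{wickf}. So the integrand factorizes, and the factor in $x$ is
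\[
\tfrac14e^{(2u-q)x}(1-e^{2x})(1-e^{2bx})=e^{(u-v)x}\sinh x\sinh bx .
\]
This proves \eqref{16}.

Put $K(x)=\sinh ax/\sinh x$ and $d\Pi'=\sinh^2x\sinh^2y\,d\Pi$. The case $b=a$, $u=v=0$ reads
\[
\mE\,\langle G_{jk},g_{jk}\rangle\to\iint K(x)K(y)\,d\Pi' .
\]
Next, $\mE\,Q(g_{jk})=\int K\,d\nu_n$ for the positive measure
\[
\nu_n=\mE\sum_{s,t}(st)^{q/2-1}\|E_sg_{jk}E_t\|_2^2\;\delta_{\frac12\log(s/t)} .
\]
The case $b=1$, $u=\bar v=q/2-1+i\xi$ of \eqref{16} says that $\int e^{2i\xi x}d\nu_n\to\iint e^{2i\xi(x+y)}d\Pi'$. By L\'evy's theorem, $\nu_n$ converges weakly to the image of $\Pi'$ under $(x,y)\mapsto x+y$. Since $K\ge0$ is continuous and $\Pi'$ is even in $y$,
\[
\liminf\mE\,Q(g_{jk})\ge\iint\frac{K(x+y)+K(x-y)}2\,d\Pi'\ge\frac1a\iint K(x)K(y)\,d\Pi' .
\]
The last step is lemma \ref{scalar}, which needs $a\ge2$.
\end{proof}

\section{Hypercontractivity in Grassmann algebras}\label{secmain}

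We can now answer \textbf{Q1}.

\begin{theorem}\label{main}
Let $p\in(1,3/2]\cup\{2\}$ and $q\in\{2\}\cup[3,\infty)$. If $z\in\mC$ satisfies
\begin{equation}\label{cond}
|z|^4\le\frac{p-1}{q-1},
\end{equation}
then $\|z^Nf\|_q\le\|f\|_p$ for every $n$ and every $f\in\cC_n$ of definite parity. If $z^2$ is real and \eqref{cond} fails, then the norm of $z^N$ from $L^p$ to $L^q$ on even elements exceeds $1$ for $n\ge2$ and grows exponentially with $n$.
\end{theorem}

\begin{proof}
Fix $q\ge3$ and $r>0$ with $r^2<1/(q-1)$. Put
\[
\lambda_n(r)=\max_{G\text{ even}}\frac{\langle r^NG,G\rangle}{\|G\|_{q'}^2}
=\max_{X\text{ even}}\frac{\|X\|_q^2}{\langle r^{-N}X,X\rangle},
\]
where the two maxima agree by duality. We show that $\lambda_n(r)\le1$.

Choose a maximizer $G\ge0$ with $\|G\|_{q'}=1$, and write $\lambda=\lambda_n(r)$ and $g=G^{q'-1}$. The Euler--Lagrange equation is $r^NG=\lambda g$. So $g$ satisfies \eqref{hyp}, $G=g^{q-1}$, and $g$ attains the second maximum. The element
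\[
f=\lambda^{-1/2}r^{N/2}G=\lambda^{1/2}r^{-N/2}g
\]
is a unit vector in $L^2$.

For even self-adjoint $h$, compare the terms of order $\varepsilon^2$ in
\[
\|g+\varepsilon h\|_q^2\le\lambda\langle r^{-N}(g+\varepsilon h),g+\varepsilon h\rangle .
\]
This gives
\[
Q(h)\le\lambda\langle r^{-N}h,h\rangle+(q-2)\tau(Gh)^2 .
\]
By \eqref{dd} we may take $h=ig_{jk}$. Since $\partial_j\partial_k$ lowers the degree by two,
\[
\lambda r^{-N}g_{jk}=r^2G_{jk},\qquad\tau(Gg_{jk})=r\langle f_{jk},f\rangle .
\]
Averaging over $j,k$ and using lemma \ref{pauli}, we find
\[
\mE\,Q(g_{jk})\le r^2\,\mE\,\langle G_{jk},g_{jk}\rangle+\frac{q-2}n .
\]
By \eqref{NN}, $\mE\,\langle G_{jk},g_{jk}\rangle=n^{-2}\langle N(N-1)f,f\rangle\ge0$. As $r^2<1/(q-1)$, corollary \ref{hess} forces this quantity to tend to zero. Hence $\langle Nf,f\rangle=o(n)$.

The coefficients of $G$ are bounded by $\|G\|_1\le1$. So for every $\varepsilon>0$, Jensen's inequality gives
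\[
(1+\varepsilon)^n\ge\langle\varepsilon^NG,G\rangle=\lambda\langle(\varepsilon/r)^Nf,f\rangle\ge\lambda\,(\varepsilon/r)^{\langle Nf,f\rangle} .
\]
Therefore $\limsup\lambda_n(r)^{1/n}\le1$. But $\lambda_{Ln}(r)\ge\lambda_n(r)^L$ for all $L$ by lemma \ref{tensor}. So $\lambda_n(r)\le1$ for every $n$.

Letting $r^2\to1/(q-1)$ proves \eqref{intro} for even $f$. For odd $f$, apply it to the even element $ff'\in\cC_{2n}$, where $f'$ is a copy of $f$ in new generators. By duality, $\|(p-1)^{N/4}f\|_2\le\|f\|_p$ for $1<p\le3/2$ and $f$ of definite parity. Both inequalities are trivial for the exponent $2$. Under \eqref{cond} we can write
\[
z^N=(q-1)^{-N/4}\,w^N\,(p-1)^{N/4},\qquad|w|\le1,
\]
and $w^N$ is a contraction of $L^2$. This proves the first claim.

For the converse take $f=1+i\varepsilon\gamma_1\gamma_2$. If $z^2$ is real, then
\[
\|f\|_p^2=1+(p-1)\varepsilon^2+O(\varepsilon^4),\qquad\|z^Nf\|_q^2=1+(q-1)z^4\varepsilon^2+O(\varepsilon^4).
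\]
So the norm exceeds $1$ if \eqref{cond} fails, and lemma \ref{tensor} gives exponential growth.
\end{proof}

\begin{corollary}\label{cor}
Let $p$ and $q$ be as in theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $f$ has definite parity and degree at most $k$, then $\|f\|_q\le(q-1)^{k/4}\|f\|_2$.
\item[(ii)] For real $t$, the norm of $t^N$ from $L^p$ to $L^q$ on the whole of $\cC_n$ is bounded uniformly in $n$ if and only if $t^4\le(p-1)/(q-1)$. It is then at most $2$.
\item[(iii)] If $f$ has definite parity and $\|f\|_2=1$, then
\[
\tau(|f|^2\log|f|^2)\le\big(\tfrac32\log2\big)\,\langle Nf,f\rangle .
\]
The constant cannot be replaced by a number smaller than $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. For (ii), split $f$ into its even and odd parts, each of which has norm at most $\|f\|_p$. For (iii), complex interpolation between $L^2$ and $L^3$ gives $\|2^{-\vartheta N/4}f\|_s\le1$ for $1/s=1/2-\vartheta/6$ and $0\le\vartheta\le1$. Differentiate at $\vartheta=0$. The lower bound comes from $1+i\varepsilon\gamma_1\gamma_2$.
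\end{proof}

\section{Gaussian maximizers}\label{secGauss}

\subsection{Triple products}

For a probability vector $d=(d_0,d_1,d_2,d_3)$ and a pair $e=\{\mu,\nu\}\subset\{0,1,2,3\}$, put $d_e=d_\mu+d_\nu$. Define
\[
V(d)=\frac14\sum_ed_e\log d_e-\frac12\sum_\mu d_\mu\log d_\mu,\qquad
U_0(\xi)=\max_d\,\big(V(d)+\xi\cdot d\big),
\]
where $\xi\in\mR^4$ and the first sum is over all six pairs. We also write $w_\mu=e^{2\xi_\mu}$ and $\pi_\mu=\prod_{e\ni\mu}\sqrt{d_e}$.

\begin{lemma}\label{concave}
The function $V$ is concave and non-negative. If $w_\mu\pi_\mu=C d_\mu>0$ for all $\mu$, with $C$ independent of $\mu$, then $d$ attains $U_0(\xi)$ and $e^{2U_0(\xi)}=C$.
\end{lemma}

\begin{proof}
The second derivative of $V$ in a direction $(d_\mu X_\mu)_\mu$ with $\sum d_\mu X_\mu=0$ is
\[
\frac14\sum_{\mu<\nu}d_\mu d_\nu\Big(1-\frac1{d_\mu+d_\nu}\Big)(X_\mu-X_\nu)^2\le0 .
\]
Since $V$ vanishes at the vertices, $V\ge0$. Finally $V(d)+\xi\cdot d=\frac12\sum d_\mu\log(w_\mu\pi_\mu/d_\mu)$, and its partial derivatives are $\frac12\log(w_\mu\pi_\mu/d_\mu)+\frac14$.
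\end{proof}

\begin{theorem}\label{tri}
Let $d$ be a probability vector and let $f_a\in\cC_n$ be homogeneous of degree $n(1-d_0-d_a)$, for $a=1,2,3$. Then
\[
|\tau(f_1f_2f_3)|\le e^{nV(d)}\,\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
\]
\end{theorem}

\begin{proof}
The trace $\tau(\gamma_{A_1}\gamma_{A_2}\gamma_{A_3})$ vanishes unless every index lies in none or in exactly two of the sets. Say that an index has type $0$ if it lies in none, and type $a$ if it is missing only from $A_a$. Let $n_\mu$ be the number of indices of type $\mu$. For $\xi\in\mC^4$, let $\Psi_\xi$ be the trilinear form with
\[
\Psi_\xi(\gamma_{A_1},\gamma_{A_2},\gamma_{A_3})=e^{\sum_\mu\xi_\mu n_\mu}\,\tau(\gamma_{A_1}\gamma_{A_2}\gamma_{A_3}).
\]
Let $e^{nU_n(\xi)}$ be its maximal modulus on even unit vectors of $L^2$.

The $n_\mu$ are affine functions of the degrees $|A_a|$, so $U_n(\xi)=U_n(\re\xi)$. By the three lines theorem, $U_n$ is convex on $\mR^4$. Products in disjoint generators show that $nU_n$ is superadditive, so $U_n\to U=\sup_nU_n$. For any labelling $\{\mu,\nu,\nu',\kappa\}$ of the four types,
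\begin{equation}\label{apriori}
U(\xi)\le\log\big(\max(e^{\xi_\mu},e^{\xi_\nu})+e^{\xi_{\nu'}}+e^{\xi_\kappa}\big).
\end{equation}
Indeed, once the indices of types $\nu'$ and $\kappa$ are fixed, one of the sets $A_a$ is fixed and the other two determine each other, so Cauchy--Schwarz applies. Thus $U$ is finite and convex, the convergence is locally uniform, and the subgradients of $U$ are probability vectors.

We will prove
\begin{equation}\label{UU}
U\le U_0 .
\end{equation}
This gives the theorem for even degrees, because $V(d)=\inf_\xi(U_0(\xi)-\xi\cdot d)$ by concavity. The general case follows by passing to $f_af_a'\in\cC_{2n}$.

\emph{Step 1: concentration.} Let $U$ be differentiable at $\xi$, and from now on let $d=\nabla U(\xi)$. For each $n$ choose even unit vectors with $\Psi_\xi(f_1,f_2,f_3)=e^{nU_n(\xi)}$, and put $\Psi=e^{-nU_n(\xi)}\Psi_\xi$. Consider the entire functions
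\[
\varphi_n(\zeta)=e^{-\zeta\cdot d-nU_n(\xi)}\,\Psi_{\xi+\zeta/n}(f_1,f_2,f_3).
\]
For $n\ge1/\varepsilon$, convexity gives
\[
\log|\varphi_n(\zeta)|\le\varepsilon^{-1}\big(U_n(\xi+\varepsilon\re\zeta)-U_n(\xi)\big)-d\cdot\re\zeta .
\]
Let $n\to\infty$ and then $\varepsilon\to0$. We see that the $\varphi_n$ form a normal family and that every limit has modulus at most $1$. Since $\varphi_n(0)=1$, we get $\varphi_n\to1$. By differentiation, inserting a polynomial $P(n_0/n,\dots,n_3/n)$ in the sum $\Psi(f_1,f_2,f_3)$ gives a value tending to $P(d)$.

\emph{Step 2: second variation.} The first variation gives $\Psi(h,f_2,f_3)=\langle h,f_1\rangle$ for even $h$, and similarly in the other slots. Let $h_1,h_2,h_3$ be even and $m_a=\langle h_a,f_a\rangle$. The second variation in the directions $h_a-m_af_a$ gives
\begin{multline}\label{second}
2\re\big(\Psi(h_1,h_2,f_3)+\Psi(h_1,f_2,h_3)+\Psi(f_1,h_2,h_3)\big)\\
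\le\sum_a\|h_a\|_2^2+\sum_a|m_a|^2 .
\end{multline}

Fix $j\ne k$. To the slot $a$ we attach the pair $\{0,a\}$ and its complement. For $e=\{0,a\}$, let $f_e$ be the part of $f_a$ whose monomials contain neither $j$ nor $k$. For the complementary pair, let $f_e$ be the part whose monomials contain both. In either case, replacing $f_a$ by $f_e$ in $\Psi$ selects the terms in which $j$ and $k$ both have type in $e$. For constants $u_e>0$ we take
\[
h_a=\sum_{e\text{ attached to }a}u_eBf_e,\qquad B=i\gamma_j\gamma_k .
\]
We sum \eqref{second} over $j\ne k$, divide by $n^2$ and let $n\to\infty$.

Each $Bf_e$ is $i\partial_j\partial_kf_a$ or $i\partial_j^*\partial_k^*f_a$, so the terms $|m_a|^2$ disappear by lemma \ref{pauli}. The two parts of $h_a$ are orthogonal, and $\|Bf_e\|_2^2=\langle f_e,f_a\rangle$ contributes $d_e^2$ by the first variation and step 1.

Two pairs attached to different slots have the form $\{\mu,\nu\}$ and $\{\mu,\nu'\}$. Together they select the terms in which $j$ and $k$ both have type $\mu$. In such a term $B$ commutes with all three monomials, and $B^2=1$. So the two factors $B$ leave the trace unchanged, while they change the type of $j$ and $k$ to the fourth type $\kappa$. The contribution is $d_\mu^2w_\kappa/w_\mu$. Altogether,
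\begin{equation}\label{stab}
2\sum_{\mu\ne\kappa}d_\mu^2\,\frac{w_\kappa}{w_\mu}\,u_{\{\mu,\nu\}}u_{\{\mu,\nu'\}}\le\sum_ed_e^2u_e^2 ,
\end{equation}
where $\nu,\nu'$ are the two types other than $\mu,\kappa$.

\emph{Step 3: comparison.} Suppose that at least three entries of $d$ are non-zero. Then $0<d_e<1$ for all $e$, and we choose $u_e=\sqrt{(1-d_e)/d_e}$. We get $u_{\{\mu,\nu\}}u_{\{\mu,\nu'\}}=\pi_\kappa/\pi_\mu$, and the right-hand side of \eqref{stab} is $2\sum_{\mu\ne\kappa}d_\mu d_\kappa$. With $y_\mu=w_\mu\pi_\mu$, the inequality becomes
\[
\sum_{\mu<\kappa}y_\mu y_\kappa\Big(\frac{d_\mu}{y_\mu}-\frac{d_\kappa}{y_\kappa}\Big)^2\le0 .
\]
So $d$ is proportional to $y$. By lemma \ref{concave}, $d$ is a subgradient of $U_0$ at $\xi$.

Suppose instead that $d$ is supported in $\{\mu,\nu\}$. Take $\xi'_\mu=\xi'_\nu=0$ and let the other two entries of $\xi'$ tend to $-\infty$. By \eqref{apriori},
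\[
U(\xi)-\xi\cdot d\le U(\xi')\le o(1).
\]
Since $V\ge0$, this gives $U(\xi)\le U_0(\xi)$.

Hence $\nabla U=\nabla U_0$ almost everywhere on the set where $U>U_0$. The Lipschitz function $\max(U-U_0,0)$ therefore has zero gradient almost everywhere, and is constant. It tends to zero along the points $\xi'$, which proves \eqref{UU}.
\end{proof}

\subsection{The norm of the Mehler operator}

Let $n$ be even and $\Omega=\sum_li\gamma_{2l-1}\gamma_{2l}$. Under the identification of section \ref{prelim}, $e^{x\Omega}$ corresponds to a multiple of a symplectically invariant Gaussian $\exp(c\,\theta^2)$ with $c\in\mC$.

\begin{corollary}\label{gauss}
Let $q\ge3$ be an integer and $(q-1)^{-1/4}<t<1$. Choose $x>0$ with $\tanh x=t^4\tanh((q-1)x)$. Then the maximum of $\|t^Nf\|_q/\|f\|_2$ over even $f$ is attained when $t^Nf=e^{x\Omega}$.
\end{corollary}

\begin{proof}
Write $\|f\|_{(\rho)}=\|\rho^{N/4}f\|_2$. For $x_1,x_2,x_3>0$ with sum $X$, put
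\[
\rho_a=\frac{\tanh(X-x_a)}{\tanh x_a},\qquad S_a=\cosh^2x_a+\rho_a\sinh^2x_a .
\]
For $\{a,b,c\}=\{1,2,3\}$ take $w_0=1$, $w_a=(\rho_b\rho_c)^{-1/2}$ and
\[
d_0=\frac{\cosh x_1\cosh x_2\cosh x_3}{\cosh X},\qquad d_a=\frac{\cosh x_a\sinh x_b\sinh x_c}{\cosh X}.
\]
Then $d_0+d_a=\cosh^2x_a/S_a$ and $d_b+d_c=\rho_a\sinh^2x_a/S_a$. So lemma \ref{concave} applies with $C=\cosh X/\sqrt{S_1S_2S_3}$. By \eqref{UU}, all even $f_a$ satisfy
\begin{equation}\label{holder}
|\tau(f_1f_2f_3)|\le\tau(e^{X\Omega})\prod_{a=1}^3\frac{\|f_a\|_{(\rho_a)}}{\|e^{x_a\Omega}\|_{(\rho_a)}} .
\end{equation}

Now put $\rho(l)=\tanh((q-l)x)/\tanh(lx)$, so that $\rho(1)=t^{-4}$ and $\rho(q-l)=1/\rho(l)$. As in the proof of theorem \ref{main}, we may assume that $g=t^Nf\ge0$. Let
\[
R_l=\|g^l\|_{(\rho(l))}/\|e^{lx\Omega}\|_{(\rho(l))} .
\]
Apply \eqref{holder} with $(x_1,x_2,x_3)=(lx,x,(q-l-1)x)$, $f_1=g^l$ and $f_2=g$. Taking the supremum over $f_3$ gives $R_{l+1}\le R_lR_1$ for $1\le l\le q-2$. Taking $l=q-2$ and $f_3=g$ then gives $\tau(g^q)\le\tau(e^{qx\Omega})R_1^q$, which is the claim.
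\end{proof}

\subsection{Exterior products}

Let $Y(k,l,n)$ be the best constant in $\|\alpha\wedge\beta\|^2\le Y\|\alpha\|^2\|\beta\|^2$ for forms of degrees $k$ and $l$ on $\mC^n$. It is also the largest possible eigenvalue of the $k$-particle density matrix of $k+l$ fermions in $n$ modes, normalized to have trace $\binom{k+l}k$. Put $a=k/2$, $b=l/2$ and $c=(n-k-l)/2\ge0$. When these are integers, powers of the symplectic form give the lower bound
\[
Y_0=\frac{(a+b)!\,(b+c)!\,(a+c)!}{a!\,b!\,c!\,(a+b+c)!},
\]
and Yang's conjecture is that $Y=Y_0$.

\begin{corollary}\label{wedge}
For all $k,l,n$ with $k+l\le n$,
\[
Y(k,l,n)\le\frac{(a+b)^{a+b}\,(b+c)^{b+c}\,(a+c)^{a+c}}{a^a\,b^b\,c^c\,(a+b+c)^{a+b+c}} .
\]
If $a,b,c$ are positive integers, then $Y_0\le Y\le C\sqrt{\min(a,b,c)}\;Y_0$ with an absolute constant $C$.
\end{corollary}

\begin{proof}
The exterior product is the part of degree $k+l$ of the Clifford product. So the first bound is theorem \ref{tri} with $d=(c,b,a,0)/(a+b+c)$. By Stirling's formula, the square of its ratio to $Y_0$ is at most a constant times
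\[
\frac{abc\,(a+b+c)}{(a+b)(b+c)(a+c)}\le\min(a,b,c).\qedhere
\]
\end{proof}

\section{The Mehler operator in full superspace}\label{secsuper}

After removing the ground state, a function on $\mR^{m|n}$ is a function $f:\mR^m\to\cC_n$. Let $X$ be a standard Gaussian vector in $\mR^m$, and let $\mE$ now denote its expectation. We put $\|f\|_p^p=\mE\,\tau(|f(X)|^p)$. The hamiltonian of the oscillator is $N+M/2$, where $M=m-n$ is the super-dimension and $N=N_b+N_f$ is the sum of the bosonic and fermionic number operators. The super Fourier transform is $\cF=i^N$. We say that $f$ has definite parity if its values are all even or all odd.

The commuting variables are handled by Janson's flow \cite{Ja}. A flow argument based on a Hessian inequality for traces is also used in \cite{QX}; the next lemma is of the same kind and is included for completeness. For $q\ge3$, the function $\Phi(A)=\tau(|A|^q)$ is of class $C^2$ on $\cC_n$. We write $\Phi'[H]$ and $\Phi''[H]$ for its first two derivatives at $A$ in the direction $H$.

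\begin{lemma}\label{local}
Let $1<p\le2$, $q\ge3$, and let $z$ satisfy \eqref{W}. Then for $A\ne0$,
\[
\Phi''[H]-\Phi''[zH]\ge(1-p/q)\,\Phi'[H]^2/\Phi(A).
\]
\end{lemma}

\begin{proof}
By continuity, homogeneity and unitary invariance, we may assume that $A>0$ and $\Phi(A)=1$. Let $Q$ be the form \eqref{Q} for $A$, and let $Q_+$ be the same form with coefficients $(s^a+t^a)/(s+t)$, where $a=q-1$. For self-adjoint $H_1,H_2$,
\[
\Phi''[H_1+iH_2]=q\,Q(H_1)+q\,Q_+(H_2).
\]
This is the divided difference formula for the self-adjoint matrix $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. The coefficients of $Q$ and $Q_+$ have ratio $\tanh ax/\tanh x\in[1,a]$, where $e^{2x}=s/t$. So there is a $Q_+$-orthonormal basis $(e_l)$ of the self-adjoint elements which diagonalizes $Q$, with eigenvalues $\kappa_l\in[1,a]$. We can take $e_0=A$ and $\kappa_0=a$.

Write $H=\sum w_le_l$ and $P_\kappa(w)=\kappa(\re w)^2+(\im w)^2$. Then $\Phi'[H]=q\re w_0$ and
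\[
\Phi''[H]-\Phi''[zH]=q\sum_l\big(P_{\kappa_l}(w_l)-P_{\kappa_l}(zw_l)\big).
\]
Each term is affine in $\kappa_l$. It is non-negative for $\kappa_l=a$ by \eqref{W}, and for $\kappa_l=1$ because \eqref{W} implies $|z|\le1$. By \eqref{W} again, the term $l=0$ is at least $(q-p)(\re w_0)^2$.
\end{proof}

\begin{theorem}\label{super}
Let $1<p\le3/2$, $3\le q<\infty$, $m\ge1$ and $n\ge0$. Then $\|z^Nf\|_q\le\|f\|_p$ for all $f$ of definite parity on $\mR^{m|n}$ if and only if $z$ satisfies \eqref{W}. In particular, such $f$ satisfy Beckner's inequality
\[
\|(p-1)^{N/2}\,\cF f\|_{p'}\le\|f\|_p .
\]
This also holds for $m=0$. If $m\ge1$ or $n\ge2$, then $p-1$ cannot be replaced by a larger number.
\end{theorem}

\begin{proof}
Condition \eqref{W} is necessary, as is seen from $f=1+\varepsilon wX_1$ with $\varepsilon\to0$.

Conversely, assume \eqref{W} and let $h$ be a $\cC_n$-valued polynomial. For $0\le s\le1$ put
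\[
h_s=e^{(1-s)(1-z^2)\Delta/2}h,\qquad W(s,u)=\mE\,\Phi\big(h_s(u+z\sqrt{1-s}\,X)\big).
\]
Then $h_1=h$ and $h_0(zx)=z^{N_b}h(x)$. The function $h_s(u+zx)$ is annihilated by $\partial_s+\frac12\Delta_u-\frac12\Delta_x$. Let $H_l$ denote its derivative with respect to $u_l$. The chain rule, lemma \ref{local} and the Cauchy--Schwarz inequality give, for $\varepsilon>0$,
\[
\big(\partial_s+\tfrac12\Delta_u\big)W=\frac12\sum_l\mE\big(\Phi''[H_l]-\Phi''[zH_l]\big)\ge\frac12\Big(1-\frac pq\Big)\frac{|\nabla_uW|^2}{W+\varepsilon}.
\]
So $(\partial_s+\frac12\Delta_u)(W+\varepsilon)^{p/q}\ge0$, and $\mE\,(W(s,\sqrt s\,X)+\varepsilon)^{p/q}$ is non-decreasing in $s$. All functions involved have polynomial growth, which justifies the differentiations. Comparing $s=0$ with $s=1$ and letting $\varepsilon\to0$, we obtain
\[
\|z^{N_b}h\|_q^p\le\mE\,\|h(X)\|_{L^q(\cC_n)}^p .
\]

Taking determinants of the two quadratic forms in \eqref{W} gives $|z|^4(q-1)\le p-1$, which is \eqref{cond}. So if $f$ is a polynomial of definite parity and $h=z^{N_f}f$, theorem \ref{main} bounds the right-hand side by $\|f\|_p^p$. Polynomials are dense, so \eqref{W} is sufficient.

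For $q=p'$ and $z=it$ with $t$ real, both \eqref{W} and \eqref{cond} reduce to $t^2\le p-1$. This gives the remaining statements.
\end{proof}

\section{Conclusions and summary}\label{concl}

The agreement between the bosonic and fermionic hypercontractivity thresholds is due to elements of mixed parity, and these can raise the norm by a factor of at most $2$. Once the parity is fixed, the fermionic Mehler semigroup reaches $L^q$ in half the time. Table \ref{tab} collects the results, for $p$ and $q$ as in theorem \ref{main} and $\varrho=(p-1)/(q-1)$. The first column is classical, and the first and last entries of the second column are from \cite{CL}.

\begin{table}[ht]
\caption{The Mehler operator $t^N$ from $L^p$ to $L^q$}\label{tab}
\begin{tabular}{l||c|c|c}
&commuting&anticommuting,&anticommuting,\\
&variables&all elements&definite parity\\ \hline\hline
contraction&$t^2\le\varrho$&$t^2\le\varrho$&$t^4\le\varrho$\\
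dimension-free bound&$t^2\le\varrho$&$t^4\le\varrho$&$t^4\le\varrho$\\
log-Sobolev constant&$2$&$2$&in $[1,\frac32\log2]$
\end{tabular}
\end{table}

Three problems remain open here. First, we expect \eqref{intro} to hold for $2<q<3$, which would make the last entry of the table equal to $1$. The Wick formula is valid in that range, but lemma \ref{scalar} is not, so other perturbations of the maximizer are needed. Second, for elements of mixed parity we obtain Beckner's inequality only with the constant $2$. Third, corollary \ref{wedge} leaves a polynomial factor in Yang's conjecture.

\section{Appendix}

\begin{lemma}\label{scalar}
Let $a\ge2$ and $K(x)=\sinh ax/\sinh x$. Then for all real $x,y$,
\[
K(x+y)+K(x-y)\ge\frac2a\,K(x)K(y).
\]
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume $x>y>0$. The addition formulae and Cauchy's mean value theorem give, for some $\xi\in(y,x)$,
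\[
\frac{K(x+y)+K(x-y)}{K(x)K(y)}
=2\,\frac{\coth y\coth ay-\coth x\coth ax}{\coth^2y-\coth^2x}
=\frac{\tanh\xi}{\tanh a\xi}+\frac{a\sinh^2\xi}{\sinh^2a\xi}.
\]
Put $z=a\xi$. The right-hand side is $J(\xi)/a$, where
\[
J(s)=\frac z{\tanh z}\,\frac{\tanh s}s+\frac{z^2}{\sinh^2z}\,\frac{\sinh^2s}{s^2}.
\]
One checks that $J(z/2)=J(z)=2$. The function $\tanh s/s$ is decreasing, and
\[
\frac{(\sinh^2s/s^2)'}{-(\tanh s/s)'}
=2\cosh^2s\;\frac{\sum_{l\ge2}(l-1)(2s)^{2l}/(2l)!}{\sum_{l\ge2}l\,(2s)^{2l}/(2l)!}.
\]
This is strictly increasing in $s>0$, because the ratio $(l-1)/l$ of the coefficients increases with $l$. So $J'$ has at most one zero and is negative to the left of it. By Rolle's theorem there is a zero in $(z/2,z)$. Hence $J$ decreases on $(0,z/2]$. As $\xi\le z/2$, we get $J(\xi)\ge2$.
\end{proof}

\end{document}
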